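# Tautological rings of $\mathcal M_g$ in K-theory and complex cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mumford–Morita–Miller classes exist in any complex oriented cohomology theory $E$, where they generate the tautological ring $RE^*(\mathcal M_g)$ of Randal-Williams. We determine $\mathbb Q\otimes RE^*(\mathcal M_g)$, nilpotents included, for every $g\ge2$, when $E$ is complex K-theory, complex cobordism or a Morava $E$-theory. It is a finite product built from the ordinary tautological ring of $\mathcal M_g$ and from rings of $\psi$-classes on moduli spaces of quotient curves. We deduce a sharp analogue of Looijenga's vanishing theorem. We also show that Faber's Gorenstein property holds in K-theory exactly for $g=2,3,4,5,7$.

## 1. Introduction

This paper computes the rationalised tautological ring of the moduli stack of curves in K-theory, complex cobordism and Morava $E$-theory, in every genus. From the answer we read off what becomes of two parts of Faber's conjectures, vanishing and duality.

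### 1.1. Background: tautological classes in generalised cohomology

Let $g\geq2$ and let $\pi:\mathcal C_g\to\mathcal M_g$ be the universal curve. The stack $\mathcal M_g$ has the homotopy type of $B\Gamma$, where $\Gamma$ is the mapping class group. The classes $\kappa_i^H=\pi_*(c_1(T_\pi)^{i+1})$ generate the tautological ring $R^*(\mathcal M_g)\subset H^{2*}(\mathcal M_g;\mathbb Q)$. Looijenga [Lo] proved that it vanishes above degree $g-2$. Faber [F] conjectured that it is Gorenstein. This holds for $g\le 23$, and Pixton [P] has shown that it fails for $g=25$.

For a complex oriented cohomology theory $E$, Randal-Williams [RW] considers
$$\kappa_i=\pi_!(z^{i+1})\in E^{2i}(\mathcal M_g),\qquad z=c_1^E(T_\pi),\quad i\ge-1 .$$
The *tautological ring* $RE^*(\mathcal M_g)$ is the closure, in the skeletal topology, of the $E^*$-algebra that they generate. In K-theory $z=1-\omega_\pi$, so $RK^0(\mathcal M_g)$ is the closed subring generated by the pluricanonical classes $\mathcal H_q=\pi_!(\omega_\pi^q)$.

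If $E$ is a rational theory, one only recovers $E^*\otimes R^*(\mathcal M_g)$ [RW]. Rationalising *after* taking cohomology gives a much larger ring, because the finite subgroups of $\Gamma$ contribute $p$-adic factors. Randal-Williams shows that $\mathbb Q\otimes E^*(\mathcal M_g)$ is detected up to nilpotents on abelian subgroups of prime power order. He also gives fixed point formulas on finite subgroups, extending Kawazumi–Uemura [KU]. His worked examples are genus one, and the quotient of $\mathbb Q\otimes RK^0(\mathcal M_2)$ by its nilradical.

Lück [Lü] describes the ambient ring $\mathbb Q\otimes K^0(B\Gamma)$ through the cohomology of centralisers, but this does not identify the tautological subring. To our knowledge, $\mathbb Q\otimes RE^*(\mathcal M_g)$ has not been determined for any $g\ge3$, for either $E=K$ or $E=MU$.

### 1.2. Main result: the decomposition theorem

**Theorem 1** (see Theorem 4.1). *Let $g\ge2$ and let $E=K$ or $MU$. There is an isomorphism of graded $E^*$-algebras*
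$$\mathbb Q\otimes RE^*(\mathcal M_g)\ \cong\ \big(E^*\otimes R^*(\mathcal M_g)\big)\times\prod_{p\in S_E}(E^*\otimes\mathbb Q_p)\times\prod_m(L_m\otimes\Psi_m)^{U_m}.$$

The terms have the following meaning.

1. $S_K$ is the set of primes dividing $g-1$, and $S_{MU}$ is the set of primes dividing $2g-2$.
2. The index $m=p^e>1$ runs over the prime powers that occur as the order of an automorphism, with a fixed point, of a curve of genus $g$. We write $U_m=(\mathbb Z/m)^\times$.
3. $L_m=\mathbb Q\otimes E^*[[z]]/(\Phi_m)$, where $\Phi_m=[m](z)/[m/p](z)$ is formed with the formal group law of $E$. In K-theory $L_m^0=\mathbb Q_p(\zeta_m)$.
4. $\Psi_m$ is a finite-dimensional graded $\mathbb Q$-algebra which does not depend on $E$. The quotient by an automorphism of order $m$, marked by its branch points, lies in some $\mathcal M_{h,n}$. The algebra $\Psi_m$ is generated by the power sums of the $\psi$-classes at fixed points with a given rotation number (Definition 2.2).

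Theorem 4.1 gives the images of the $\kappa_i$ and also covers Morava $E$-theory. In K-theory the reduced ring is purely combinatorial.

**Corollary 1** (= Corollary 4.2).
$$\big(\mathbb Q\otimes RK^0(\mathcal M_g)\big)_{\rm red}\cong\mathbb Q\times\prod_{p\mid g-1}\mathbb Q_p\times\prod_{m=p^e}\ \prod_{[D]}\mathbb Q_p(\zeta_m)^{W_D}.$$
*Here $D$ runs, modulo $U_m$, over the nonempty multisets of rotation numbers of automorphisms of order $m$, and $W_D\subset U_m$ is the stabiliser of $D$.*

**Remark.**

(i) Theorem 1 says nothing about torsion. It expresses the rationalised ring in terms of ordinary tautological classes, whose relations we take as input.

(ii) The proof applies Riemann–Roch to the universal curve one inertia component at a time. This is the technique of Tseng [Ts, §7.3], which rests on Toën's theorem [To]. For $E=K$ our local terms have the same form as his marked point terms. The splitting by Burnside idempotents is standard in generalised character theory; compare [HKR], [Lü]. What is new is the determination of the closed ring that these local terms generate.

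### 1.3. Applications of the decomposition theorem

#### 1.3.1. Vanishing

For $m=p^e$ as above, let $h_m$ be the larger of $1$ and the greatest $h\ge0$ for which $2(g-mh)$ lies in the additive monoid generated by $m-1,\,m-p,\dots,m-m/p$.

**Theorem 2** (= Theorem 5.1). *For $f\in\mathbb Q\otimes E^*[[z]]$, the classes $\pi_!(z^if(z))$, $i\ge0$, all vanish in $\mathbb Q\otimes E^*(\mathcal M_g)$ if and only if $f$ is divisible by $z^g\prod_m\Phi_m(z)^{h_m}$.*

In K-theory this gives the minimal linear recurrence satisfied by the pluricanonical bundles (Corollary 5.2).

#### 1.3.2. Duality

**Theorem 3** (= Theorem 6.1). *The Artinian ring $\mathbb Q\otimes RK^0(\mathcal M_g)$ is Gorenstein if and only if $g\in\{2,3,4,5,7\}$. It is reduced if and only if $g=2$.*

### 1.4. Plan of the paper

Section 2 describes the twisted sectors of $\mathcal M_g$ and defines $\Psi_m$. Section 3 treats the coefficient rings. The main theorem is stated in Section 4, with examples. Sections 5 and 6 derive the two applications, and Section 7 proves the main theorem. Appendix A supplies the equivariant topology that we use. Appendix B gives a parallel result for the algebraic Grothendieck ring of $\mathcal M_g$.

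## 2. Twisted sectors of $\mathcal M_g$

### 2.1. Types

A *type* of order $m$ is a datum $\nu=(h;b_1,\dots,b_n)$. Here $h\ge0$, and the $b_j$ form a multiset of nonzero elements of $\mathbb Z/m$ which sum to zero and which generate $\mathbb Z/m$ if $h=0$. We require
$$2g-2=m(2h-2)+\sum_j\big(m-\gcd(b_j,m)\big).\tag{2.1}$$

By Nielsen [N], types correspond bijectively to conjugacy classes of elements $\gamma\in\Gamma$ of order $m$. If $\gamma$ acts on a curve $C$, then $h$ is the genus of $C/\gamma$ and the $b_j$ are the local monodromies.

The fixed points of $\gamma$ correspond to the $j$ with $b_j\in U_m$. On the tangent line at such a point $\gamma$ acts by $e^{2\pi ia_j/m}$, where $a_j=b_j^{-1}$ is the *rotation number*. Replacing $\gamma$ by $\gamma^u$, for $u\in U_m$, multiplies the rotation numbers by $u$.

**Lemma 2.1.** *Let $m=p^e>1$. A type of order $m$ with a fixed point and quotient genus $h$ exists if and only if $2(g-mh)$ lies in the monoid generated by $m-1,m-p,\dots,m-m/p$. In particular $mh\le g$.*

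*Proof.* Since $\sum b_j=0$, a type with one unit has two, say $b_1,b_2$. Then (2.1) reads
$$2(g-mh)=\sum_{j\ge3}(m-\gcd(b_j,m)).$$
Conversely, suppose $2(g-mh)=\sum_{j\ge3}(m-d_j)$ with proper divisors $d_j$ of $m$, and put $b_j=d_j$ for $j\geq3$. We must write $-\sum_{j\ge3}b_j$ as a sum of two units. For odd $p$ every residue is such a sum. For $p=2$ every even residue is, and parity shows that the number of $d_j$ equal to $1$ is even. ∎

### 2.2. Fixed loci

Write $\mathcal M_g=[Y/G]$, where $Y$ is the moduli variety of curves with symplectic level $3$ structure and $G=Sp_{2g}(\mathbb Z/3)$. A finite subgroup $A\subset\Gamma$ injects into $G$ and has a contractible fixed set in Teichmüller space. The image of this set is a component of the fixed locus of $A$ in $Y$. Every component of every $Y^H$, $H\subset G$, arises in this way.

Fix one $A$ in each conjugacy class. Let $Y_A$ be a connected finite étale cover of the corresponding component, and let $C_A\to Y_A$ be the universal curve with its fibrewise $A$-action. We choose the cover so that the points with nontrivial stabiliser form disjoint sections. We say that $A$ *has a fixed point* if it fixes a point of a fibre. In that case it is cyclic, since it acts faithfully on the tangent line.

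All these spaces are quasi-projective varieties with finite group actions, so they have the equivariant homotopy type of finite complexes.

Let $\gamma$ generate $A$ and have type $(h;b_1,\dots,b_n)$. Passing to the quotient curve gives a finite étale map $\rho_\gamma:Y_A\to\mathcal M_{h,n}$ [MH]. Hence $\rho_\gamma^*$ is injective on rational cohomology. It takes
$$t_j:=-\psi_j/m$$
to the first Chern class of the tangent line along the $j$-th fixed section.

### 2.3. Rings of $\psi$-classes

**Definition 2.2.** For $m\ge2$, consider the product $\prod_\nu H^*(\mathcal M_{h,n};\mathbb Q)$ over the types of order $m$ with a fixed point. Let $\Psi_m$ be the subalgebra generated by
$$P_{a,d}=\Big(\sum_{j:\,a_j=a}t_j^{\,d}\Big)_\nu,\qquad a\in U_m,\ d\ge0 .$$
The group $U_m$ permutes the types, and so acts on $\Psi_m$ by $\sigma_u(P_{a,d})=P_{ua,d}$.

The elements $P_{a,0}$ record the multiset $D$ of rotation numbers. Therefore $\Psi_m=\prod_D\Psi_D$, where each $\Psi_D$ is a graded local algebra with $\Psi_D^0=\mathbb Q$. If $m$ is prime, then $D$ determines the type. In that case $\Psi_D\subset H^*(\mathcal M_{h,n};\mathbb Q)$ consists of the polynomials in the $\psi_j$ which are symmetric in points with equal rotation number.

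The applications use the following known results.

- **(T1)** $\kappa_d^H=0$ for $d>g-2$ [Lo], and $\kappa^H_{g-2}\neq0$ [F]. The ring $R^*(\mathcal M_g)$ is Gorenstein for $g\le7$ [F].
- **(T2)** On $\mathcal M_{h,n}$ with $h\le1$, the $\psi_j$ vanish rationally. For $h\ge2$, monomials of degree at least $h$ in the $\psi_j$ vanish [I], and $\psi_1^{h-1},\dots,\psi_n^{h-1}$ are linearly independent [BSZ].
- **(T3)** On $\mathcal M_{3,n}$ we have $\psi_i\psi_j=\frac56(\psi_i^2+\psi_j^2)$ for $i\ne j$. This is a case of the intersection formula of [BSZ].

## 3. Coefficient rings and characters

### 3.1. Conventions

From now on $E$ is $K$, $MU$, or the Morava $E$-theory of a formal group of height $r\ge1$ over a finite field of characteristic $\ell$. Rings are graded, and closures and tensor products with $\mathbb Q$ are taken degree by degree.

We write $+_F$ for the formal group law and $\exp$ for its exponential. Put $\mathcal O=E^*[[z]]$, spanned by homogeneous series, and $\mathcal O_{\mathbb Q}=\mathbb Q\otimes\mathcal O$.

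Let $\mathrm{Fil}^s$ be the ideal of classes that vanish on the $(s-1)$-skeleton. All the Borel cohomology groups below are complete and Hausdorff for this filtration (Lemma A.1). For dimension reasons $\pi_!(z^{i+1}f(z))\in\mathrm{Fil}^{2i}$. Hence
$$\pi_!f(z)\in RE^*(\mathcal M_g)\quad\text{for every } f\in\mathcal O.\tag{3.1}$$

### 3.2. The character map

Let $A$ be a finite group. Its Burnside ring maps to $E^0(BA)$, sending $A/B$ to the transfer of $1$. Let $e_A$ be the idempotent of the rational Burnside ring whose fixed point count is $1$ at $A$ and $0$ at every proper subgroup. Put
$$L_A=e_A\big(\mathbb Q\otimes E^*(BA)\big).$$
Restriction to the Sylow subgroups is jointly injective on $E^*(BA)$. Thus $L_A=0$ unless $A$ is trivial or has prime power order.

For $A\subset\Gamma$, restrict to $BA\times Y_A$ and multiply by $e_A$. By Lemma A.2 this gives a ring homomorphism
$$\chi_A:\mathbb Q\otimes E^*(\mathcal M_g)\to L_A\otimes H^*(Y_A;\mathbb Q).$$

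**Proposition 3.1.** *The map $\chi=(\chi_A)_A$ is injective.*

The proof is in Appendix A.

### 3.3. Cyclic groups

Let $m=p^e>1$. Then $E^*(B\mathbb Z/m)=\mathcal O/([m](z))$, where the image $x$ of $z$ is the Euler class of the standard character. This ring is torsion-free. That is classical for $K$, and is proved in [La] for $MU$ and in [HKR] for Morava $E$-theory.

By Quillen [Q], the transfer of $1$ from the subgroup of index $p$ is $\Phi_m(x)$. Therefore $e_{\mathbb Z/m}=1-\Phi_m(x)/p$, and
$$L_m:=L_{\mathbb Z/m}=\mathcal O_{\mathbb Q}/(\Phi_m).$$
Put $x_a=[a](x)$. The group $U_m$ acts on $L_m$ with $\sigma_u(x_a)=x_{ua}$.

A generator $\gamma$ of a cyclic group $A$ of order $m$ identifies $L_A$ with $L_m$. We then write $\chi_\gamma$ for $\chi_A$. By construction
$$\chi_{\gamma^u}=(\sigma_u\otimes1)\chi_\gamma,\qquad \rho^*_{\gamma^u}\circ\sigma_u=\rho_\gamma^*\ \text{ on }\Psi_m.\tag{3.2}$$

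**Lemma 3.2.** *In $L_m$, the elements $x_a$ for $a\not\equiv0$ and $x_a-x_b$ for $a\not\equiv b \pmod m$ are units.*

*Proof.* We have $\Phi_m\equiv p$ modulo $[m/p](z)$. So $x_{m/p}$ divides $p$ in $L_m$ and is a unit. If $a\not\equiv0$, then $m/p$ is a multiple of $a$ in $\mathbb Z/m$, so $x_a$ divides $x_{m/p}$. Finally, $x_a-x_b$ divides $x_a-_Fx_b=x_{a-b}$. ∎

Define a ring homomorphism
$$J_m:\mathcal O_{\mathbb Q}\to L_m[[t]],\qquad J_m(f)=f(x+_F\exp t).$$

**Lemma 3.3.** *For every $N$, the map $J_m$ induces an isomorphism $\mathcal O_{\mathbb Q}/(\Phi_m^N)\cong L_m[t]/(t^N)$. The ideals $(z)$ and $(\Phi_m)$, for varying $m$, are pairwise comaximal.*

*Proof.* Since $[m](x)=0$, we have $J_m([m](z))=\exp(mt)$. The constant term of $J_m([m/p](z))$ is a unit by Lemma 3.2. Hence $J_m(\Phi_m)$ is $t$ times a unit. The first claim holds for $N=1$, and now follows by induction.

If $m\neq m'$, we may assume $m\nmid m'$. Then $\Phi_{m'}(x)$ divides the unit $x_{m'}$ of $L_m$. The element $x$ is also a unit. ∎

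### 3.4. Groups without fixed points

For $E=K$ or $MU$, put $E_p^*=E^*\otimes\mathbb Z_p$, and let $S_E$ be as in §1.2. For Morava $E$-theory put $E_\ell^*=E^*$, and $E_p^*=0$ for $p\ne\ell$. In this case set $S_E=\{\ell\}\cap S_K$ if $r=1$, and $S_E=\{\ell\}\cap S_{MU}$ if $r\ge2$.

If $A\neq1$ is a $p$-group, then $\tilde E^i(BA)$ is an inverse limit of groups killed by powers of $p$. Thus $L_A$ is an algebra over $\mathbb Q\otimes E_p^*$.

**Lemma 3.4.** *If $p\notin S_E$, then $L_A=0$ for every finite $p$-subgroup $A\subset\Gamma$ without a fixed point. If $p\in S_E$, there is such a subgroup for which $\mathbb Q\otimes E_p^*\to L_A$ is injective.*

*Proof.* We first examine $L_A$ in each theory.

For $E=K$, the character of $e_A$ vanishes unless $A$ is cyclic. In the cyclic case $L_A^0$ is a field containing $\mathbb Q_p$.

For Morava $E$-theory we use [HKR, Theorems C and D]. After a faithfully flat extension of $\mathbb Q\otimes E^*$, the ring $\mathbb Q\otimes E^*(BA)$ becomes the ring of class functions on $\operatorname{Hom}(\mathbb Z_\ell^r,A)$, and an $A$-set becomes its fixed point count. So $e_A$ becomes the indicator function of the surjections. Hence $L_A=0$ if $A$ is not a quotient of $\mathbb Z_\ell^r$, and $\mathbb Q\otimes E^*$ injects into $L_A$ if it is.

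For $E=MU$ we claim injectivity whenever $A\neq1$ is a quotient of $\mathbb Z_p^2$. A nonzero $c\in MU^i\otimes\mathbb Z_p$ is a nonzero polynomial over $\mathbb Q_p$ in the coefficients of the universal logarithm. Take a Morava $E$-theory $E'$ of height $2$ at $p$, with a periodicity element $v$ of degree $-2$. Change its orientation by substituting $z+\sum w_jv^jz^{j+1}$ for $z$, with $w_j\in\mathbb Z$. The $j$-th coefficient of the new logarithm is $w_jv^j$ plus a polynomial in $w_1,\dots,w_{j-1}$. So the image of $c$ is a nonzero polynomial in the $w_j$, and some orientation $\phi:MU\to E'$ has $\phi(c)\ne0$. The induced map on reduced cohomology of $BA$ is $\mathbb Z_p$-linear, because its target is $p$-adically separated. Rationally it sends $ce_A$ to $\phi(c)e_A\neq0$. This proves the claim.

Now let the $p$-group $A$ act without a fixed point. Then $p$ divides the Euler characteristic $2-2g$. For the first assertion it remains to show that $g$ is odd if $A$ is cyclic of order $m=2^e$. For $m=2$ this is immediate from (2.1). For $m\ge4$ all $b_j$ are even, and an even number of them are $\equiv2\pmod 4$. So (2.1) gives $4\mid 2g-2$.

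For the second assertion, if $p\mid g-1$ take a free action of $\mathbb Z/p$, with quotient of genus $1+(g-1)/p$. Otherwise $p=2$, and $E$ is $MU$ or has height at least $2$. In that case take the group $(\mathbb Z/2)^2$ of sign changes of the curve $\eta^2=\xi^{2g+2}-1$. ∎

## 4. The decomposition theorem

Define
$$\mathcal B=\big(E^*\otimes R^*(\mathcal M_g)\big)\times\prod_{p\in S_E}(\mathbb Q\otimes E_p^*)\times\prod_m(L_m\otimes\Psi_m)^{U_m}.$$
Here $m$ runs over the finitely many prime powers with $\Psi_m\ne0$, and $U_m$ acts diagonally.

**Theorem 4.1.** *There is an isomorphism of graded $E^*$-algebras $\mathbb Q\otimes RE^*(\mathcal M_g)\cong\mathcal B$. For $f\in\mathcal O_{\mathbb Q}$, the components of $\pi_!f(z)$ are as follows.*

*(a) In the first factor it is $\pi_*\big(\tfrac{t}{\exp t}f(\exp t)\big)$, where $t=c_1(T_\pi)$.*

*(b) In the factors indexed by $S_E$ it is $0$.*

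*(c) In the factor indexed by $m$, its entry at the type $\nu$ is*
$$\sum_j\frac{f(z_j)}{z_j},\qquad z_j=x_{a_j}+_F\exp t_j,$$
*summed over the fixed points. In particular $\kappa_i$ has entry $\sum_jz_j^{\,i}$.*

We prove this in Section 7.

For $E=K$ we work in degree $0$ and set the Bott element equal to $1$. Then $\Phi_m(z)=\varphi_m(1-z)$, where $\varphi_m$ is the cyclotomic polynomial. So $L^0_m=\mathbb Q_p(\zeta_m)$, and $U_m$ acts as its Galois group over $\mathbb Q_p$.

**Corollary 4.2.** *The reduced quotient of $\mathbb Q\otimes RK^0(\mathcal M_g)$ is the product of fields in Corollary 1.*

*Proof.* The positive degree parts of $R^*(\mathcal M_g)$ and $\Psi_m$ are nilpotent. Taking $U_m$-invariants is exact, and $\Psi_m^0$ is the ring of functions on the set of multisets $D$. ∎

**Example 4.3.** For $g\le3$, Lemma 2.1 gives $h\le1$, so $\Psi_m=\Psi_m^0$ by (T2). Solving (2.1) gives the following multisets $D$ up to $U_m$.

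| $m$ | $g=2$ | $g=3$ |
|---|---|---|
| 2 | $(1^6),\ (1^2)$ | $(1^8),\ (1^4)$ |
| 3 | $(1^2,2^2)$ | $(1^4,2),\ (1,2)$ |
| 4 | $(1,3)$ | $(1^4),\ (1^2,3^2),\ (1^2)$ |
| 5 | $(1^2,2)$ | none |
| 7 | none | $(1^2,3),\ (1,2,4)$ |
| 8 | $(1,3)$ | $(1^2),\ (1,5)$ |
| 9 | none | $(1,2)$ |

Exponents denote multiplicities. For $g=3$ there is also a factor from $S_K=\{2\}$. Therefore
$$\mathbb Q\otimes RK^0(\mathcal M_2)\cong\mathbb Q\times\mathbb Q_2^3\times\mathbb Q_2(\sqrt{-2})\times\mathbb Q_3\times\mathbb Q_5(\zeta_5),$$
$$\begin{aligned}\mathbb Q\otimes RK^0(\mathcal M_3)\cong{}&\mathbb Q[\epsilon]/(\epsilon^2)\times\mathbb Q_2^4\times\mathbb Q_2(i)^3\times\mathbb Q_2(\zeta_8)\\&\times\mathbb Q_3\times\mathbb Q_3(\zeta_3)\times\mathbb Q_3(\zeta_9)\times\mathbb Q_7(\sqrt{-7})\times\mathbb Q_7(\zeta_7).\end{aligned}$$

## 5. Vanishing

By Lemma 2.1, the number $h_m$ of §1.3 is the maximum of $1$ and the quotient genera of the types of order $m$ with a fixed point.

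**Theorem 5.1.** *Let $f\in\mathcal O_{\mathbb Q}$. Then $\pi_!(z^if(z))=0$ in $\mathbb Q\otimes E^*(\mathcal M_g)$ for all $i\ge0$ if and only if $z^g\prod_m\Phi_m^{h_m}$ divides $f$.*

*Proof.* Suppose the divisibility holds. Component (a) of $\pi_!(z^if)$ involves only the $\kappa_d^H$ with $d\ge g-1$, so it vanishes by (T1). In component (c), $f(z_j)$ is divisible by $t_j^{h_m}$ by Lemma 3.3, so it vanishes by (T2).

Conversely, suppose all these classes vanish. If $f=cz^s+\cdots$ with $c\ne0$ and $s<g$, then component (a) of $\pi_!(z^{g-1-s}f)$ is $c\otimes\kappa^H_{g-2}\ne0$. So $z^g\mid f$.

Next suppose $J_m(f)=\lambda t^s+\cdots$ with $\lambda\ne0$ and $s<h_m$. Among the types of order $m$ with a fixed point, choose one of maximal quotient genus, and let $a$ be one of its rotation numbers. By (c), we have $\sum_jq(z_j)f(z_j)=0$ for every polynomial $q\in L_m[X]$. Take
$$q(X)=(X-x_a)^{h_m-1-s}\prod_{b\in U_m\setminus\{a\}}(X-x_b)^{h_m}.$$
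The difference $z_j-x_{a_j}$ is $t_j$ times a unit, and $t_j^{h_m}=0$. So the terms with $a_j\ne a$ vanish. By Lemma 3.2, the remaining terms add up to a unit multiple of
$$\sigma_a(\lambda)\otimes\sum_{a_j=a}t_j^{h_m-1}.$$
The second factor is a positive integer if $h_m=1$, and is nonzero by (T2) otherwise. This is a contradiction.

Lemma 3.3 now gives $\Phi_m^{h_m}\mid f$ for each $m$, and comaximality completes the proof. ∎

**Corollary 5.2.** *The sequence $(\mathcal H_q)_{q\in\mathbb Z}$ in $\mathbb Q\otimes K^0(\mathcal M_g)$ satisfies a linear recurrence over $\mathbb Q$ whose minimal polynomial is $(X-1)^g\prod_m\varphi_m(X)^{h_m}$.*

*Proof.* Apply Theorem 5.1 to a polynomial $Q$ in the unit $\omega=1-z$ of $\mathcal O$. We have $J_m(Q(\omega))=Q(\zeta_m^{-1}e^{-t})$. So divisibility by $\Phi_m^{h_m}$ in $\mathcal O_{\mathbb Q}$ is equivalent to divisibility by $\varphi_m^{h_m}$ in $\mathbb Q[X]$. ∎

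In genus $2$ this polynomial is $(X-1)^2\varphi_2\varphi_3\varphi_4\varphi_5\varphi_8$, of degree $15$.

## 6. The Gorenstein property

**Theorem 6.1.** *The ring $\mathbb Q\otimes RK^0(\mathcal M_g)$ is Gorenstein if and only if $g\in\{2,3,4,5,7\}$. It is reduced if and only if $g=2$.*

*Proof.* The second statement follows from Example 4.3 and (T1).

For the first, Galois descent shows that the factor indexed by $m$ becomes $\mathbb Q_p(\zeta_m)\otimes_{\mathbb Q}\Psi_m$ after extending scalars from $\mathbb Q_p$ to $\mathbb Q_p(\zeta_m)$. Field extension does not affect the Gorenstein property of a finite-dimensional algebra. So our ring is Gorenstein if and only if $R^*(\mathcal M_g)$ and all the $\Psi_D$ of prime power order are.

Suppose $g=6$ or $g\ge8$, and put $n=g-4$. Consider the type of order $3$ with $h=2$ in which the monodromies $1$ and $2$ have multiplicities
$$\big(\tfrac n2,\tfrac n2\big)\ \text{ if $n$ is even},\qquad \big(\tfrac{n+3}2,\tfrac{n-3}2\big)\ \text{ if $n$ is odd}.$$
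Both multiplicities are positive. By (T2), $\Psi_D\cong\mathbb Q[X,X']/(X,X')^2$. Its socle has dimension $2$, so it is not Gorenstein.

Now suppose $g\le5$ or $g=7$. The ring $R^*(\mathcal M_g)$ is Gorenstein by (T1). We have $\Psi_D=\mathbb Q$ unless $D$ comes from a type with $h\ge2$. Since $mh\le g$, only three cases occur.

- $m=2$, $h=2$. There is one rotation number, and $\Psi_D\cong\mathbb Q[X]/(X^2)$.
- $m=3$, $h=2$, $g=7$. Here $n=3$. Three nonzero residues modulo $3$ with sum zero are equal, so again $\Psi_D\cong\mathbb Q[X]/(X^2)$.
- $m=2$, $h=3$, $g=7$. Here $n=4$. By (T2) and (T3), $(\sum\psi_j)^2=6\sum\psi_j^2\ne0$, and $\Psi_D\cong\mathbb Q[X]/(X^3)$.

All of these rings are Gorenstein. ∎

## 7. Proof of Theorem 4.1

### 7.1. Overview

Write $T=RE^*(\mathcal M_g)$, and let $T_0\subset T$ be the dense $E^*$-subalgebra generated by the $\kappa_i$. We embed $\mathcal B$ in $\prod_AL_A\otimes H^*(Y_A;\mathbb Q)$ factor by factor.

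- The first factor embeds in the term $A=1$.
- The factor $\mathbb Q\otimes E_p^*$ embeds diagonally in the terms of the $p$-groups without a fixed point, by Lemma 3.4.
- The factor indexed by $m$ embeds, by the maps $1\otimes\rho_\gamma^*$, in the terms of the cyclic groups of order $m$ with a fixed point. By (3.2) this does not depend on the choice of generators.

By Proposition 3.1 it suffices to prove that $\chi(\mathbb Q\otimes T)=\mathcal B$. In §7.2 we establish (a), (b) and (c), which give $\chi(T_0)\subset\mathcal B$. In §7.3 we extend this inclusion to the closure $T$. In §7.4 we prove the reverse inclusion.

### 7.2. Riemann–Roch calculation

*The untwisted sector.* Over $Y_1$, the rationalised Euler class $z$ is $\exp t$. So the $E$-theory and ordinary pushforwards differ by the factor $t/\exp t$, which is (a).

*The twisted sectors.* Let $A\ne1$ have prime power order. We work in the theory $\mathfrak h_A^*$ of Lemma A.2. Pushforwards extend to it because they are $E^*(BA)$-linear.

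If $A$ has no fixed point, then $\mathfrak h^*_A(C_A)=0$, which gives (b).

Otherwise $A=\langle\gamma\rangle$, and the fixed locus of $C_A$ consists of disjoint sections $s_j$. The equivariant Euler class of the normal bundle of $s_j$ is $z_j=x_{a_j}+_F\exp t_j$. It is a unit, by Lemma 3.2 and the nilpotence of $t_j$. We have $s_j^*s_{j!}(1)=z_j$, and $s_i^*s_{j!}=0$ for $i\ne j$. Restriction to the fixed locus is injective, so
$$1=\sum_js_{j!}(z_j^{-1})\quad\text{in }\mathfrak h^*_A(C_A).$$
Multiplying by $f(z)$ and applying $\pi_!$ gives (c).

To see that this element lies in $\mathcal B$, write $J_m(f)/J_m(z)=\sum_d\lambda_dt^d$. Then (c) equals $\sum_dS(\lambda_d,d)$, where
$$S(\lambda,d):=\sum_{a\in U_m}\sigma_a(\lambda)\otimes P_{a,d}\ \in(L_m\otimes\Psi_m)^{U_m}.\tag{7.1}$$

### 7.3. Passing to the closure

Let $y\in T$ be homogeneous of degree $i$, and choose $y_k\in T_0$ converging to $y$. Rationalisation does not commute with limits, so we argue integrally.

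*Sectors with fixed points.* Fix $m$. Let $Z$ be the disjoint union of the spaces $Y_{\langle\gamma\rangle}$, where $\gamma$ runs over all generators of all the chosen subgroups of order $m$ with a fixed point. The maps $\rho_\gamma^*$ embed $\Psi_m$ in $H^*(Z;\mathbb Q)$.

Let $\alpha\in H_s(Z;\mathbb Q)$ annihilate $\Psi_m$. After scaling, $\alpha$ is represented by a stable map $S^s\to\Sigma^\infty Z_+$. Consider the composite
$$E^i(\mathcal M_g)\longrightarrow E^i(B\mathbb Z/m\times Z)\xrightarrow{\ \alpha^*\ }E^{i-s}(B\mathbb Z/m)\xrightarrow{\ p-\Phi_m(x)\ }E^{i-s}(B\mathbb Z/m).$$
It is continuous, and rationally it equals $p\,(1\otimes\alpha)\circ(\chi_\gamma)_\gamma$. By §7.2 it sends $T_0$ to torsion. The target is torsion-free and Hausdorff, so the composite vanishes on $T_0$ and hence on $T$.

This holds for every such $\alpha$. So there is a unique $b\in L_m\otimes\Psi_m$ with $\chi_\gamma(y)=(1\otimes\rho_\gamma^*)b$ for all $\gamma$. By (3.2), the element $(\sigma_u\otimes\sigma_u)b$ has the same property. Hence $b$ is $U_m$-invariant.

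*The untwisted sector.* Repeat the argument with $Y_1$, $R^*(\mathcal M_g)$ and $E^*$ in place of $Z$, $\Psi_m$ and $E^*(B\mathbb Z/m)$, omitting the last arrow. It shows that $\chi_1(y)\in E^*\otimes R^*(\mathcal M_g)$.

*Sectors without fixed points.* Write $y_k$ as a polynomial in the $\kappa$-classes, with constant term $c_k\in E^i$. After passing to a subsequence, $c_k$ converges to an element $c=(c_{(p)})$ of the compact group $\prod_pE^i_p$.

Let $A$ be a $p$-group without a fixed point. Since $\mathfrak h^*_A(C_A)=0$, some nonzero integer multiple $w$ of $e_A$ lies in the integral Burnside ring and pulls back to zero in $E^0((C_A)_{hA})$. By the projection formula, this single class $w$ annihilates every $\kappa$-class on $BA\times Y_A$. Therefore, on $BA\times Y_A$,
$$wy=\lim_k wy_k=\lim_kc_kw=c_{(p)}w.$$
The last equality can be checked on finite skeleta. Hence
$$\chi_A(y)=c_{(p)}\cdot1,\tag{7.2}$$
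with $c$ independent of $A$. This completes the proof that $\chi(T)\subset\mathcal B$.

### 7.4. Separating the sectors

Let $\Lambda=\chi(\mathbb Q\otimes T)\subset\mathcal B$. The class $\kappa_0$ equals $2-2g$ on the first factor and $0$ on the factors indexed by $S_E$. At each type with a fixed point it equals the number of fixed points, which is positive. So $\mathbb Q[\kappa_0]$ contains the idempotents of the three groups of factors, and we may treat these groups separately.

*The first factor.* By (a), for $i\geq0$ the class $\chi_1(\kappa_i)$ is $\kappa_i^H$ plus a $(\mathbb Q\otimes E^*)$-combination of the $\kappa_d^H$ with $d>i$. These vanish for large $d$. Descending induction shows that $\Lambda$ contains the first factor, as in [RW].

*The factors indexed by $S_E$.* For Morava $E$-theory there is nothing to prove, as $E^*\subset T$. Let $E=K$ or $MU$, and put $\eta=(\kappa_0+2g-2)^N\in\mathrm{Fil}^N$. Take $N$ so large that $\mathrm{Fil}^N$ is profinite in each degree (Lemma A.1).

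Given $c\in\prod_pE^i_p$, choose $c_k\in E^i$ converging to it. Then $c_k\eta$ converges in $T$. By (7.2), its limit has components $(2g-2)^Nc_{(p)}$. So $\Lambda$ contains these factors.

*The factor indexed by $m$.* Choose $N$ so large that $R^*(\mathcal M_g)$ and all the $\Psi_{m'}$ vanish in degrees $\ge N$. Let $\lambda\in L_m$ and $d\ge0$. By Lemma 3.3 and the Chinese remainder theorem, there is an $f\in z^N\mathcal O_{\mathbb Q}$ with
$$J_m(f)\equiv\lambda t^d,\qquad J_{m'}(f)\equiv0\quad(m'\ne m)\qquad\pmod{t^N}.$$
By (3.1) and §7.2, the class $\pi_!(zf(z))$ gives an element of $\Lambda$ which equals $S(\lambda,d)$ in the factor indexed by $m$ and vanishes in all the others.

Let $\Lambda_m$ be the intersection of $\Lambda$ with this factor. The element $S(1,0)$ is a positive integer on each $\Psi_D$. So both the unit of the factor and the inverse of $S(1,0)$ are rational polynomials in $S(1,0)$ without constant term, and both lie in $\Lambda_m$. For $U_m$-invariant $\lambda$ we have $S(\lambda,0)=\lambda S(1,0)$. Hence
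$$L_m^{U_m}\otimes1\subset\Lambda_m.\tag{7.3}$$

Fix $b\in U_m$. By Lemma 3.2 we may form the Lagrange polynomial
$$\prod_{a\in U_m\setminus\{b\}}\frac{X-x_a}{x_b-x_a}=\sum_s\mu_sX^s\in L_m[X].$$
By (7.1),
$$\sum_s\mu_s\,S(x^s,d)=1\otimes P_{b,d}.$$
The $L_m$-span of $\Lambda_m$ is thus a subring containing every $P_{b,d}$, so it is all of $L_m\otimes\Psi_m$.

Finally, let $\beta\in(L_m\otimes\Psi_m)^{U_m}$. Write $\beta=\sum_k\lambda_k\beta_k$ with $\lambda_k\in L_m$ and $\beta_k\in\Lambda_m$. Averaging over $U_m$ fixes $\beta$ and the $\beta_k$, and replaces each $\lambda_k$ by an invariant element. By (7.3), $\beta\in\Lambda_m$. Therefore $\Lambda=\mathcal B$. ∎

## Appendix A. The character map

For a finite group $A$ and a finite $A$-complex $W$, let $W_{hA}$ be the Borel construction, modelled with finite skeleta.

**Lemma A.1** (compare [RW, Lemma 2.1]). *The group $E^i(W_{hA})$ is complete and Hausdorff. If $E=K$ or $MU$ and $N>\dim W$, then $\mathrm{Fil}^NE^i(W_{hA})$ is profinite.*

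*Proof.* For the first claim we need the $\lim^1$ term of the Milnor sequence to vanish. For Morava $E$-theory this follows from compactness.

For $K$ and $MU$, the map $W_{hA}\to W/A$ is a rational homology equivalence to a finite complex. Fix $s$, and consider the images of the $E^i$-groups of the higher skeleta in that of the $s$-skeleton. They form a decreasing chain of finitely generated groups, each containing the image of $E^i(W/A)$ with finite index. So the chain stabilises, and the Mittag-Leffler condition holds.

For the second claim, $\mathrm{Fil}^s/\mathrm{Fil}^{s+1}$ is a subquotient of $H^s(W_{hA};E^{i-s})$, which is finite for $s>\dim W$. ∎

**Lemma A.2.** *Put $\mathfrak h_A^*(W)=e_A(\mathbb Q\otimes E^*(W_{hA}))$. There are natural ring isomorphisms*
$$\mathfrak h_A^*(W)\cong\mathfrak h_A^*(W^A)\cong L_A\otimes H^*(W^A;\mathbb Q).$$

*Proof.* The functor $\mathfrak h_A^*$ is a cohomology theory on finite $A$-complexes. It vanishes on $A/B$ for every proper subgroup $B$, since $e_A$ restricts to zero there. This gives the first isomorphism.

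On finite complexes with trivial action, rational stable cohomotopy is rational cohomology. The external product therefore gives a map of cohomology theories $L_A\otimes H^*(-;\mathbb Q)\to\mathfrak h_A^*(-)$. It is an isomorphism on a point, and hence on all such complexes. ∎

*Proof of Proposition 3.1.* Comparing fixed point counts gives the identity
$$1=\sum_{(H)}\frac{|H|}{|N_GH|}\operatorname{Ind}_H^Ge_H$$
in the rational Burnside ring of $G$, where the sum is over conjugacy classes of subgroups. By the projection formula, a class $y\in\mathbb Q\otimes E^*(Y_{hG})$ vanishes if its image in every $\mathfrak h^*_H(Y)$ does.

By Lemma A.2 this can be tested on the components of $Y^H$. Up to conjugation, each component is finitely covered by some $Y_A$. Pullback to a finite cover is injective on rational cohomology, so $\chi(y)=0$ implies $y=0$. ∎

## Appendix B. The Grothendieck ring of the moduli stack

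In the algebraic Grothendieck ring no completion takes place, and automorphisms of all orders contribute. In this appendix $R^*$ and $\Psi_m$ denote the corresponding subrings of rational Chow rings. The ring $R^*(\mathcal M_{h,n})$ is generated by the $\kappa$- and $\psi$-classes. For a type $\nu$, let $\Sigma_\nu$ be the group of permutations of the branch points that preserve the $b_j$.

**Theorem B.1.**

*(i) The subalgebra of $\mathbb C\otimes K_0(\mathcal M_g)$ generated by the $\mathcal H_q$ is isomorphic to*
$$\mathbb C\otimes\Big(R^*(\mathcal M_g)\times\mathbb Q\times\prod_{m\ge2}\Psi_m\Big).$$

*(ii) Its closure under the Adams operations is isomorphic to $\prod_\nu\mathbb C\otimes R^*(\mathcal M_{h,n})^{\Sigma_\nu}$, where $\nu$ runs over all types of all orders $m\geq1$.*

*Proof.* By [To], the Chern character identifies $\mathbb C\otimes K_0(\mathcal M_g)$ with the complexified Chow ring of the inertia stack. The components of the inertia stack are indexed by the types. On the component of $\gamma$, a bundle $V$ goes to $\sum_\zeta\zeta\operatorname{ch}(V^{(\zeta)})$, summed over its eigenbundles.

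For a Laurent polynomial $f$, the Riemann–Roch theorem of [To] gives the components of $\pi_!f(\omega)$ as
$$\pi_*\Big(\frac{t\,f(e^{-t})}{1-e^{-t}}\Big)\quad(\gamma=1),\qquad\sum_j\frac{f(\zeta_j^{-1}e^{-t_j})}{1-\zeta_j^{-1}e^{-t_j}}\quad(\gamma\ne1).$$
Here $\zeta_j$ is the eigenvalue of $\gamma$ at the $j$-th fixed point.

For a root of unity $\zeta\ne1$, let $P_{\zeta,d}$ be the sum of the $t_j^d$ over fixed points with $\zeta_j=\zeta$. Let $K_d$ be $\kappa_d^H$ on the untwisted component and zero elsewhere. The jets of $f$ at finitely many roots of unity can be prescribed freely. Hence the linear span of the $\mathcal H_q$ equals the span of the $P_{\zeta,d}$ and the $K_d$.

This gives (i), with the middle factor coming from the types without a fixed point. Such types exist in every genus. For $g\ge3$ take a free action of prime order dividing $g-1$, and for $g=2$ take the type $(0;3,3,2,4)$ of order $6$.

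For (ii), the $s$-th Adams operation is pullback along $\gamma\mapsto\gamma^s$, followed by multiplication by $s^d$ in degree $d$. So the closure is generated by the pullbacks of the $P_{\zeta,d}$ and the $K_d$.

Let $Q_{e,\xi,d}$ be the sum of the $d$-th powers of the tangent classes at those points whose $\gamma$-orbit has length $e$ and at which $\gamma^e$ has eigenvalue $\xi\ne1$. The pullback of $P_{\zeta,d}$ is
$$\sum_{e\mid s}\ \sum_{\xi^{s/e}=\zeta}Q_{e,\xi,d}.$$
By induction on $s$, these pullbacks have the same span as the $Q_{e,\xi,d}$. The pullbacks of $K_0$ detect the order of $\gamma$, and the $Q_{e,\xi,0}$ then detect the $b_j$. So the closure contains the idempotent of every component.

On a given component, the $Q_{e,\xi,d}$ are nonzero multiples of the power sums of the $\psi$-classes at branch points with equal monodromy. By the Hurwitz formula, the pullback of $K_d$ for $m\mid s$ is $\pm m$ times the $d$-th $\kappa$-class of the quotient curve, plus a combination of these power sums. Together these classes generate $R^*(\mathcal M_{h,n})^{\Sigma_\nu}$. ∎
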